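\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\WWW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lower bounds and asymptotics of real Hurwitz numbers of a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
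\maketitle

\begin{abstract}
\noindent
We count real ramified covers of the projective line whose source is a given real curve of genus at least three with real points, prescribing as many real branch points as the dimension allows. We prove a lower bound which does not depend on the position of these points. It implies that real covers exist in all large degrees and that the real and complex counts are logarithmically equivalent. For a very general curve the bound is optimal up to a polynomial factor. For certain curves of genus two there is no positive lower bound.
\end{abstract}

\section{Introduction}

Let $\lambda,\mu$ be partitions of $d$. The double Hurwitz number $H^\CC_g(\lambda,\mu)$ counts covers of $\CP^1$ of genus $g$ with profiles $\lambda,\mu$ over $0,\infty$ and with $r=l(\lambda)+l(\mu)+2g-2$ given simple branch points. Its real version $H^\RR_g(\lambda,\mu;p)$ counts real covers when these points are real and $p$ of them are positive. In both problems the source curve is one of the unknowns.

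In this paper the source is given. Let $C$ be a real curve of genus $g\geq2$. Since $C$ has $3g-3$ moduli, we can prescribe a set $\PPP$ of only $r-3g+3$ simple branch points. The other $3g-3$ are free, and they need not be real. Let $H^\CC_C(\lambda,\mu)$ be the number of such maps $C\to\CP^1$ for generic $\PPP$. For generic $\PPP\subset\RP^1$, let $H^\RR_C(\lambda,\mu;\PPP)$ be the number of real ones. We write $(\lambda,1^k)$ for $\lambda$ with $k$ additional ones.

\begin{theorem}[Theorem \ref{thm:lower}]\label{thm:introlower}
Let $C$ be a real curve of genus $g\geq3$ with $C(\RR)\neq\emptyset$. There are integers $k,n_0$, depending only on $C$, such that
\[
H^\RR_C((\lambda,1^k),(\mu,1^k);\PPP)\ \geq\ \tfrac12\min_p H^\RR_0(\lambda,\mu;p)
\]
for all $\lambda,\mu$ with $l(\lambda)+l(\mu)\geq n_0$ and all generic $\PPP\subset\RP^1$. Moreover, for all large $d$, any $2d+1-g$ distinct points of $\RP^1$ are branch points of a real map $C\to\CP^1$ of degree $d$.
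\end{theorem}

The number $2d+1-g$ cannot be increased, since it is the dimension of the space of maps. The assumption $C(\RR)\ne\emptyset$ is necessary, since the critical point over a real simple branch point is real.

For the asymptotics, fix $\lambda,\mu$ and set
\begin{align*}
h^\RR_C(m)&=\min_{\PPP}H^\RR_C((\lambda,1^m),(\mu,1^m);\PPP),\\
h^\CC_C(m)&=H^\CC_C((\lambda,1^m),(\mu,1^m)),
\end{align*}
where $\PPP$ runs through the generic real configurations. Thus $h^\RR_C(m)$ is the best possible lower bound for our problem. Let $R_m$ be the number of real covers of genus $0$ and degree $m$ with $2m-2$ given real branch points. These numbers were introduced by Shapiro and Vainshtein \cite{SV}; for $m=3,4,5$ they are $2,20,406$.

\begin{theorem}[Theorem \ref{thm:asymptotics}]\label{thm:introasymptotics}
For every real curve $C$ of genus $g\geq3$ with $C(\RR)\neq\emptyset$ and all $\lambda,\mu$, we have $h^\RR_C(m)\geq m^{-O(1)}R_m$ for large $m$, and
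\[
\log h^\RR_C(m)\sim 2m\log m\sim\log h^\CC_C(m).
\]
If $C$ is very general, then $\log h^\RR_C(m)=\log R_m+O(\log m)$.
\end{theorem}

Here \emph{very general} means outside a countable union of proper subvarieties of $\MMM_g$. Almost all real curves of each topological type are very general. The assumption $g\ge3$ cannot be dropped.

\begin{theorem}[Theorem \ref{thm:genustwo}]
Let $C$ be a very general real curve of genus $2$ whose real part is a single, sufficiently short hyperbolic geodesic. Then $h^\RR_C(m)=0$ for all $\lambda,\mu$ and all $m\geq 6$.
\end{theorem}

Lower bounds in real enumerative geometry usually come from invariant signed counts. Examples are the counts of rational curves in \cite{We,IKS} and of polynomials and simple rational functions in \cite{IZ,ER}. Rau \cite{Rau} found a lower bound for $H^\RR_g(\lambda,\mu;p)$ without constructing signs, using the tropical count of \cite{MR}. He proved logarithmic equivalence under a parity condition, which Ding later removed.

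\begin{theorem}[{\cite[Theorem 5.10]{Rau}, \cite[Theorem 1.1]{Ding}}]\label{thm:known}
For fixed $g,\lambda,\mu$ we have
\[
\log\min_p H^\RR_g((\lambda,1^m),(\mu,1^m);p)\sim2m\log m\sim\log H^\CC_g((\lambda,1^m),(\mu,1^m)).
\]
\end{theorem}

Triple ramification and growing genus are treated in \cite{DLLY}. Theorem \ref{thm:introasymptotics} shows that the same growth occurs on each individual real curve of genus at least three with real points. For very general curves it also reduces the error in the logarithm from $o(m\log m)$ to $O(\log m)$, in terms of $R_m$. Real maps from a fixed curve were studied probabilistically in \cite{An}, but we know of no earlier lower bound with prescribed branch points.

In the real Hurwitz problems just quoted, the count depends only on the order of the branch points, so it can be computed near the tropical limit. For a fixed source this reduction is not available, because two real solutions may collide while the points of $\PPP$ stay distinct. We use instead that \emph{every} large configuration contains, up to $\PGL_2(\RR)$, the point $1$ and two large clusters near $0$ and $\infty$. We construct one real function on $C$, called a \emph{core}, which has arbitrary ramification over $0$ and $\infty$, a simple critical point over $1$, and exactly $3g-3$ further critical points. Most of $\PPP$ is then carried by a cover of genus zero, which replaces a small disc in $C$. By the area theorem this changes the complex structure by a small amount, uniformly in the inserted cover. Moving the $3g-3$ further critical values restores $C$.

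Several ingredients come from elsewhere. Cores are obtained from differentials with imaginary periods, as studied in \cite{GK}, by an argument on the real Jacobian similar to the one in \cite{Sch}. The change of complex structure inside discs is a form of Schiffer variation, see \cite{Nag}. The dimension count in Lemma \ref{lem:limit} is of the kind used for tautological classes in \cite{Io,GV}.

\section{Real Hurwitz numbers of a fixed curve}

A \emph{real curve} is a compact connected Riemann surface $C$ with an antiholomorphic involution $\sigma$. Its fixed set is $C(\RR)$. A map $\varphi:C\to\CP^1$ is \emph{real} if $\varphi\circ\sigma=\overline\varphi$. A cover has \emph{type} $(\lambda,\mu)$ if its profiles over $0,\infty$ are $\lambda,\mu$ and all other branch points are simple. If $l(\lambda)\geq3$, such covers have no automorphisms \cite[Section 2]{Rau}, and Hurwitz numbers are numbers of isomorphism classes.

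Let $C$ have genus $g\geq2$. Whenever we count maps of type $(\lambda,\mu)$ from $C$, we assume that $\lambda$ contains at least $3g$ ones. We set
\[
n=r-3g+3=l(\lambda)+l(\mu)-g+1 .
\]

\begin{definition}
For a set $\PPP\subset\CC^*$ of $n$ points, $\Cov_C(\lambda,\mu;\PPP)$ is the set of holomorphic maps $C\to\CP^1$ of type $(\lambda,\mu)$ which are branched over every point of $\PPP$. The other $3g-3$ branch points in $\CC^*$ are called \emph{free}.
\end{definition}

\begin{lemma}\label{lem:generic}
For $\PPP$ in a dense Zariski open set, $\Cov_C(\lambda,\mu;\PPP)$ is finite of constant cardinality. It contains every map of degree $d$ which is branched over all of $\PPP$ and whose profiles over $0,\infty$ are $\lambda,\mu$ or arise from them by merging parts.
\end{lemma}

\begin{proof}
Let $M(\alpha,\beta)$ be the variety of maps with profiles $\alpha,\beta$ over $0,\infty$, and put $l=l(\alpha)+l(\beta)$. Up to a scalar, such a map is given by $l$ distinct points for which $\sum\alpha_ip_i-\sum\beta_jq_j$ is principal. If $l\leq2g-2$, then $\dim M(\alpha,\beta)\leq2g-1<n$. If $l\geq2g-1$, no non-zero holomorphic differential vanishes at all these points. Hence the Abel--Jacobi map is a submersion there, and all components of $M(\alpha,\beta)$ have dimension $l-g+1$. This equals $n$ for $(\lambda,\mu)$ and is smaller after merging parts.

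It remains to see that maps of type $(\lambda,\mu)$ are dense in $M(\lambda,\mu)$. The divisor $Z$ of simple zeros of $\varphi\in M(\lambda,\mu)$ is very ample. For $h\in H^0(C,Z)$ and small $t$, the map $\varphi(1+th)$ lies in $M(\lambda,\mu)$. Consider critical points over $\CC^*$. A multiple one $w$ is split by choosing $h(w)=0$, $dh(w)\neq0$. The values at two simple ones $w,w'$ are separated by choosing $h(w)=0\neq h(w')$.
\end{proof}

\begin{definition}
We call $\PPP$ \emph{generic} if it lies in the largest such open set. For generic $\PPP$ we set $H^\CC_C(\lambda,\mu)=|\Cov_C(\lambda,\mu;\PPP)|$. If $C$ is real and $\PPP\subset\RR^*$, then $H^\RR_C(\lambda,\mu;\PPP)$ is the number of real maps in this set.
\end{definition}

\section{Real covers of genus zero}

In this section we recall how to glue real covers, and we compare several counts with $R_m$.

A \emph{real sheet} of a real cover over a closed interval $I\subset\RP^1$ is an arc in the real part which contains no critical point and maps bijectively to $I$. Given two real covers with real sheets over $I$, we can cut both along these arcs and join the banks crosswise. We call this \emph{gluing along $I$}. The result is a real cover. Degrees and genera add up, and there is one new simple critical point over each endpoint of $I$. The cuts form a simple closed curve, the \emph{seam}. It is the connected component of the preimage of $I$ which contains the two new critical points. Cutting along the seam and closing up gives back the two real covers.

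\begin{lemma}\label{lem:half}
Let $\QQQ\subset\RR^*$ consist of $l(\lambda)+l(\mu)$ points, and let $y_1<y_2<y_3$ be points of $\QQQ$ which are consecutive in $\QQQ\cup\{0,\infty\}$. For one of the intervals $I=[y_1,y_2]$ and $I=[y_2,y_3]$, at least half of the real covers of genus $0$ and type $(\lambda,\mu)$ simply branched at $\QQQ\setminus\partial I$ have a real sheet over $I$.
\end{lemma}

\begin{proof}
Moving a branch point $y$ from $y_3$ to $y_1$ identifies the two sets of covers. Near the critical point over $y$, the real part lies either to the left or to the right of $y$, and the side does not change during the motion. In the first case there is a real sheet over $[y_1,y_2]$ when $y=y_3$. In the second case there is one over $[y_2,y_3]$ when $y=y_1$.
\end{proof}

\begin{remark}\label{rem:davis}
By \cite{Da}, every sequence of real numbers which alternately goes up and down is the sequence of critical values of a real polynomial with only real simple critical points. Hence any $a-1$ distinct real numbers are the critical values of a monic real polynomial of degree $a$. It has a real sheet over every closed bounded interval to the right of these numbers.
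\end{remark}

\begin{lemma}\label{lem:walks}
We have $R_d\leq d^{O(1)}R_{d-1}$. Furthermore, fix $c$ and consider a conjugation invariant set of at most $2d+c$ branch points with given profiles. Assume that the total ramification over those points which are not both real and simple is at most $c$. Then there are at most $d^{O(1)}R_d$ real covers of degree $d$ with these data, where the exponent depends only on $c$.
\end{lemma}

\begin{proof}
We use the description of real covers by involutions, cf.\ \cite{GMR}. Suppose first that all branch points are real and simple. Label the sheets over the upper half plane by $1,\dots,d$ and give conjugate sheets equal labels. Over each arc between branch points, the gluing of upper and lower sheets is an involution, that is, a partial matching of $\{1,\dots,d\}$. At each branch point one pair is inserted or deleted.

Let $\WWW(d,s)$ be the set of closed walks of length $s$ on partial matchings, with steps of this kind, such that the pairs which occur form a connected graph on $\{1,\dots,d\}$. Then $|\WWW(d,2d-2)|=d!\,R_d$. For $d\geq3$ no pair is present throughout the walk. So the $s/2$ maximal runs during which a pair is present are the edges of a connected multigraph. If $s>2d-2$, one run can be erased without disconnecting it. If $s=2d-2$, we can erase a leaf together with its run. Both operations can be undone if we know the pair and the positions of the two erased steps. This gives the first claim, as well as
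\begin{equation}\label{eq:walks}
|\WWW(d,s)|\leq d^{O(1)}\,d!\,R_d\qquad\text{for } s\leq2d+O(1).
\end{equation}

In the general case, move the non-real branch points into a small disc centred on $\RP^1$ by an equivariant isotopy. Take a further small disc around each real non-simple branch point. Label the sheets over the upper half plane minus the discs. For each disc, let $E$ be the set of labels of sheets which meet a ramified component of its preimage. We have $|E|\leq2c$. The matchings on the two sides of the disc preserve $E$ and agree outside $E$.

Replace the disc by $O(1)$ steps which delete the pairs in $E$, then insert and delete in turn each edge of a path through $E$, and finally insert the new pairs in $E$. We obtain a walk in $\WWW(d,s)$ with $s\leq2d+O(1)$. The labelled cover is determined by this walk, the positions of the new steps, the sets $E$, and the labelled ramified parts over the discs. For the last three items there are $d^{O(1)}$ possibilities. Each cover has at most $d$ automorphisms and hence at least $(d-1)!$ distinct labellings. The claim follows from \eqref{eq:walks}.
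\end{proof}

\begin{proposition}\label{prop:genuszero}
For fixed $\lambda,\mu$ and large $m$ we have
\[
\min_pH^\RR_0((\lambda,1^m),(\mu,1^m);p)\geq m^{-O(1)}R_m .
\]
\end{proposition}

\begin{proof}
Put $d=|\lambda|+m$ and let $a$ run through the parts greater than $1$ of $\lambda$ and of $\mu$. Choose disjoint intervals in $\RR^*$, one for each $a$ containing exactly $a+1$ branch points, and a last one containing exactly three. For a part $a$ of $\mu$, Remark \ref{rem:davis} gives a polynomial of degree $a$ which is branched at $a-1$ of its points and has a real sheet between the other two. For a part of $\lambda$ do the same in the coordinate $1/x$ of the target. Glue all these covers to one copy of the identity map of $\CP^1$.

There remain $2d'$ points, where $d'=d-1-\sum a$. By Lemma \ref{lem:half}, at least $R_{d'}/2$ simply branched covers of degree $d'$ can be glued to the identity map inside the last interval. The results have the required type, and they are distinct because the gluing can be undone. For $\lambda=\mu=\emptyset$ this shows $R_d\geq R_{d-1}/2$. Together with Lemma \ref{lem:walks} and $d'=m+O(1)$, we get $R_{d'}\geq m^{-O(1)}R_m$.
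\end{proof}

\section{Cores}

Let $C$ be a real curve of genus $g\geq2$ with canonical divisor $K$.

\begin{definition}
A \emph{core} is a real meromorphic function $f$ on $C$, together with a simple critical point $w\in C(\RR)$, such that
\begin{itemize}
\item $f(w)=1$,
\item $\divi f=\sum_{i=1}^gm_ip_i$ with distinct $p_i\in C(\RR)$ and all $m_i\neq0$,
\item $h^0(p_1+\dots+p_g)=1$.
\end{itemize}
Its \emph{free divisor} is $\Gamma=\divi(df/f)+p_1+\dots+p_g-w$.
\end{definition}

The divisor $\Gamma$ is effective, $\sigma$-invariant and of degree $3g-3$. It is the part of the ramification divisor of $f$ away from $w$ and the $p_i$.

\begin{lemma}\label{lem:free}
No non-zero holomorphic quadratic differential vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
The divisor $2K-\Gamma\sim K-\sum p_i+w$ has degree $g-1$. By Riemann--Roch, $h^0(2K-\Gamma)=h^0(\sum p_i-w)$. This is zero since $H^0(C,\sum p_i)$ consists of the constants.
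\end{proof}

For distinct points $p_1,\dots,p_g\in C(\RR)$ and non-zero real numbers $a_1,\dots,a_g$ with sum zero, let $\omega_{p,a}$ be the unique meromorphic differential with imaginary periods whose only poles are simple poles of residue $a_i$ at $p_i$. By uniqueness it is real. It equals $2\partial\sum a_iG(\cdot,p_i)$, where $G$ is a Green function of $C$. Recall that $G$ is smooth off the diagonal and that $G(x,y)-\log|z(x)-z(y)|$ is smooth near the diagonal, for a local coordinate $z$. In particular $\omega_{p,a}$ depends continuously on $(p,a)$.

\begin{proposition}\label{prop:core}
If some $\omega_{p,a}$ has a simple real zero, then $C$ has cores of arbitrarily large degree. This is the case whenever $g\geq3$ and $C(\RR)\neq\emptyset$.
\end{proposition}

\begin{proof}
A simple real zero persists under small changes of $(p,a)$. Hence we may assume that no non-zero holomorphic differential vanishes at all $p_i$. This is equivalent to $h^0(\sum p_i)=1$.

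For large $N$ choose even integers $m_i=Na_i+O(1)$ with sum zero. Let $\eta=(\eta_1,\dots,\eta_g)$ be a basis of real holomorphic differentials. It identifies the identity component of the real Jacobian with a torus $\RR^g/\Lambda$. Twice a real class $x$ equals $x+\sigma x$ and so lies in this component, the complex Jacobian being connected. Therefore, for real points $p_i'$ near $p_i$, the class of $\sum m_ip_i'$ is
\[
c_N+N\Theta_N(p')\in\RR^g/\Lambda,\qquad \Theta_N(p')=\sum_i\frac{m_i}N\int_{p_i}^{p_i'}\eta ,
\]
where $c_N$ is the class of $\sum m_ip_i$. The maps $\Theta_N$ converge in $C^1$ to a map whose differential at $p$ is invertible. So the image under $\Theta_N$ of any fixed neighbourhood of $p$ contains a fixed ball around $0$, for all large $N$. After multiplication by a large $N$ this ball covers the torus.

By Abel's theorem there are $p'$ arbitrarily close to $p$, arbitrarily large $N$, and a function $f$ with divisor $\sum m_ip_i'$. We have $df/f=N\omega_{p',m/N}$, and this differential has a simple real zero $w$. The function $f/f(w)$ is real, and it is a core.

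Now let $g\geq3$. Take $a_1=a_2=1$ and $a_3=\dots=a_g=-2/(g-2)$. Fix $p_3,\dots,p_g$ and let $p_1,p_2$ tend to another real point. In a real coordinate $z$ at that point,
\[
\omega_{p,a}=\Big(\frac1{z-z(p_1)}+\frac1{z-z(p_2)}+h(z)\Big)dz
\]
with $h$ holomorphic and uniformly bounded. When $p_1,p_2$ are close, the bracket has negative derivative between them and runs from $+\infty$ to $-\infty$. Hence it has a simple real zero.
\end{proof}

\section{Patching cores}

In this section we prove the lower bound. Fix a core $f$ and put $k_i=|m_i|$. We choose real coordinates $z_i$ centred at $p_i$ and real M\"obius maps $L_i$, of the form $x\mapsto cx^{\pm1}$, such that
\[
L_i\circ f=z_i^{k_i}
\]
on a neighbourhood of the disc $D_i=\{|z_i|\leq1\}$. We take these discs disjoint from each other, from $w$ and from $\Gamma$.

\begin{definition}
Let $0<\eps<1/2$. An \emph{$\eps$-patch of order $k$} is a real rational function $\theta$ together with an injective holomorphic function
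\[
\Phi(z)=z+\sum_{j\geq1}b_jz^{-j},\qquad b_j\in\RR,
\]
on $\{|z|>\eps\}$ such that $\theta(\Phi(z))=z^k$. We denote by $\Omega(\theta)\subset\CC$ the bounded domain enclosed by $\Phi(\{|z|=1\})$.
\end{definition}

All critical points of $\theta$ other than $\infty$ lie in $\Omega(\theta)$. Note that the degree of a patch can be arbitrarily large.

\begin{proposition}\label{prop:patch}
There is $\eps>0$ with the following property. For any $\eps$-patches $\theta_i$ of order $k_i$, $i=1,\dots,g$, there is a real holomorphic map $\varphi:C\to\CP^1$ such that
\begin{itemize}
\item $\deg\varphi=\deg f+\sum_i(\deg\theta_i-k_i)$, and $1$ is a branch point of $\varphi$,
\item there are disjoint $\sigma$-invariant open discs $B_i\subset C$ and real biholomorphic maps $B_i\to\Omega(\theta_i)$ which carry $L_i\circ\varphi$ to $\theta_i$.
\end{itemize}
\end{proposition}

\begin{proof}
We first modify $f$ to a quasiregular map $F$.

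Consider an $\eps$-patch. The area theorem, applied to $\Phi(\eps z)/\eps$, gives $|b_j|\leq\eps^{j+1}$. Hence $\sum j|b_j|\leq\kappa$, where $\kappa=\eps^2/(1-\eps)^2<1$. It follows that
\[
\widetilde\Phi(z)=z+\sum_{j\ge1} b_j\bar z^{\,j}
\]
is bi-Lipschitz on the closed unit disc, with Beltrami coefficient bounded by $\kappa$. It agrees with $\Phi$ on the unit circle, so it maps the open disc onto $\Omega(\theta)$. On $D_i$ we put $F=L_i^{-1}\circ\theta_i\circ\widetilde\Phi_i(z_i)$. This agrees with $f$ on $\partial D_i$. Let $\beta$ be the Beltrami coefficient of $F$ on $\bigcup D_i$, extended by zero. It is $\sigma$-invariant, and $\|\beta\|_\infty\leq\kappa$.

Next let $y$ be a point of multiplicity $e_y-1\geq1$ in $\Gamma$. Choose a small coordinate disc $\{|z|\leq1\}$ centred at $y$ on which $f=f(y)+c_yz^{e_y}$. We take these discs disjoint from each other, from the $D_i$ and from $w$, and compatible with $\sigma$. Let $\chi$ be a radial cutoff function which is $1$ on $\{|z|\leq1/2\}$ and has support in the open unit disc. On the disc at $y$ we put
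\[
F=f(y)+c_y\Big(z^{e_y}+\chi(z)\sum_{j=0}^{e_y-2}t_{y,j}z^j\Big),
\]
where $t=(t_{y,j})\in\CC^{3g-3}$ is small. Everywhere else we put $F=f$. Then $F$ is quasiregular, and its Beltrami coefficient is $\beta+\nu_t$. Here $\nu_t$ is supported in the annuli $1/2\le|z|\le1$, depends holomorphically on $t$, does not depend on the patches, and $\nu_0=0$.

The projection from Beltrami coefficients to the Teichm\"uller space of $C$ is holomorphic. Its differential at $0$ is given by the pairing with holomorphic quadratic differentials, see \cite{Nag}. The derivative of $\nu_t$ at $0$ in direction $t$ is $\bar\partial\chi\cdot v_t$, where near $y$
\[
v_t=\sum_{j=0}^{e_y-2}\frac{t_{y,j}z^j}{e_yz^{e_y-1}}\,\frac{\partial}{\partial z}.
\]
By Stokes' theorem, its pairing with a quadratic differential $q$ is a non-zero constant times $\sum_y\Res_y(v_tq)$. This vanishes for all $t$ only if $q$ vanishes on $\Gamma$. By Lemma \ref{lem:free}, the map $t\mapsto[\nu_t]$ has invertible differential at $0$.

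By the implicit function theorem there are a ball $T\subset\CC^{3g-3}$ around $0$ and $\kappa_0>0$ such that, for every $\beta$ with $\|\beta\|_\infty<\kappa_0$, exactly one $t\in T$ satisfies $[\beta+\nu_t]=[0]$. We choose $\eps$ so that $\kappa<\kappa_0$, and we take this $t$. The involution $t_{y,j}\mapsto\overline{t_{\sigma y,j}}$ preserves $T$ and the equation, so it fixes $t$. Therefore $F\circ\sigma=\overline F$.

The equation means that there is a quasiconformal homeomorphism $W:C\to C$, homotopic to the identity, with Beltrami coefficient $\beta+\nu_t$. It is unique, since $C$ has no non-trivial automorphism homotopic to the identity. Hence it commutes with $\sigma$. The map $\varphi=F\circ W^{-1}$ is holomorphic and real, and $W(w)$ is a critical point with value $1$. We let $B_i$ be the interior of $W(D_i)$, on which $\widetilde\Phi_i\circ z_i\circ W^{-1}$ is conformal. Finally, a general value has $\deg\theta_i-k_i$ more preimages in $D_i$ under $F$ than under $f$. This gives the degree.
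\end{proof}

The next lemma is all we need to know about the position of the branch points.

\begin{lemma}\label{lem:clusters}
Let $U_0,U_\infty\subset\RP^1$ be open neighbourhoods of $0$ and $\infty$, and let $M\geq1$. If $\PPP\subset\RP^1$ is a sufficiently large finite set, there is $A\in\PGL_2(\RR)$ such that $A(\PPP)$ contains $1$, at least $M$ points of $U_0$, and at least $M$ points of $U_\infty$.
\end{lemma}

\begin{proof}
Suppose that $\PPP_\nu$ is a sequence of counterexamples with $|\PPP_\nu|\to\infty$. After applying M\"obius maps, $\PPP_\nu$ contains $0,1,\infty$, and each of the three closed arcs between these points contains at least a third of $\PPP_\nu$. Along a subsequence, the uniform probability measures on $\PPP_\nu$ converge. The limit gives mass at least $1/3$ to each closed arc. The three arcs have no common point, so its support contains two points $a\neq b$. Choose $c\in\{0,1,\infty\}\setminus\{a,b\}$ and let $A$ send $a,b,c$ to $0,\infty,1$. For large $\nu$, both $U_0$ and $U_\infty$ contain a fixed positive proportion of $A(\PPP_\nu)$. This is a contradiction.
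\end{proof}

\begin{theorem}\label{thm:lower}
Let $C$ be a real curve of genus $g\geq3$ with $C(\RR)\neq\emptyset$, or one of genus $2$ on which some $\omega_{p,a}$ has a simple real zero. There are $k,n_0$ such that
\[
H^\RR_C((\lambda,1^k),(\mu,1^k);\PPP)\geq\tfrac12\min_pH^\RR_0(\lambda,\mu;p)
\]
whenever $l(\lambda)+l(\mu)\geq n_0$ and $\PPP\subset\RR^*$ is generic. For all large $d$, any $2d+1-g$ distinct points of $\RP^1$ are branch points of a real map $C\to\CP^1$ of degree $d$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:core} there is a core $f$ of degree $e\geq3g$. We may assume $f(p_1)=0$. Put $k=e+1$ and take $\eps$ from Proposition \ref{prop:patch}. Choose disjoint open intervals $U_0\ni0$ and $U_\infty\ni\infty$, not containing $1$, such that $|L_i|<\eps^{k_i}$ on $U_{f(p_i)}$ for all $i$. Let $n_0$ be the threshold of Lemma \ref{lem:clusters} for $M=e+7$.

Put $l=l(\lambda)+l(\mu)\ge n_0$, and let $\PPP\subset\RR^*$ be any set of $l+2k-g+1$ points. Take $A$ from Lemma \ref{lem:clusters}. We write $V_0=A^{-1}(U_0)$, $V_\infty=A^{-1}(U_\infty)$, $x_*=A^{-1}(1)$ and $L_i'=L_i\circ A$.

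\emph{Distributing the points.} The interval $V_\infty$ contains at least seven points of $\PPP$, and $0,\infty$ cut it into at most three pieces. So it contains an interval $[y_1,y_3]\subset\RR^*$ which meets $\PPP$ exactly in three points $y_1<y_2<y_3$. Choose disjoint sets $\PPP_i\subset\PPP\cap V_{f(p_i)}$ avoiding these three points, with
\[
|\PPP_1|=k_1+1,\qquad|\PPP_i|=k_i-1\quad(i\geq2).
\]
Since $\sum k_i=2e$, these sets have $2e-g+2$ elements in total. Let $\QQQ$ be what remains of $\PPP$ after removing them and $x_*$. Then $|\QQQ|=l$. Lemma \ref{lem:half} provides an interval $I\subset[y_1,y_3]$ and at least $\frac12\min_pH^\RR_0(\lambda,\mu;p)$ real covers $\psi$ of genus $0$ and type $(\lambda,\mu)$, simply branched at $\QQQ\setminus\partial I$, which have a real sheet over $I$. Fix one of them.

\emph{Constructing the patches.} For $i\geq2$ let $\theta_i$ be a monic real polynomial of degree $k_i$ with critical values $L_i'(\PPP_i)$, see Remark \ref{rem:davis}. These values have modulus less than $\eps^{k_i}$. So $\theta_i$ is a cyclic cover over $\{|x|>\eps^{k_i}\}$, and after a real translation of the variable it is an $\eps$-patch.

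For $i=1$ let $x'<x''$ be the two largest elements of $L_1'(\PPP_1)$. Take a monic real polynomial of degree $k_1$ whose critical values are the other elements. Glue it along $[x',x'']$ to the identity map of $\CP^1$. The interval $L_1'(I)$ is disjoint from $[x',x'']$ since $V_0\cap V_\infty=\emptyset$. So we can also glue $L_1'\circ\psi$ to this identity map, along $L_1'(I)$. The result $\theta_1$ is a real cover of genus zero with real points. The part of the polynomial lying over $\{|x|>\eps^{k_1}\}$ has not been touched. Hence $\theta_1$ is an $\eps$-patch of order $k_1$ in a suitable real coordinate which sends the pole of the polynomial to $\infty$. Its degree is $k_1+1+|\lambda|$. The part coming from $\psi$, including its seam, lies in $\Omega(\theta_1)$.

\emph{Counting the resulting maps.} Apply Proposition \ref{prop:patch} and compose with $A^{-1}$. We obtain a real map $\varphi_\psi:C\to\CP^1$ of degree $|\lambda|+k$ which is branched over every point of $\PPP$. We have not used genericity so far. The last claim of the theorem follows by taking $\lambda=\mu=(1^{d-k})$, after moving the given points away from $0,\infty$ by a real M\"obius map.

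Since $0,\infty\notin I$, the profiles of $\varphi_\psi$ over $0$ and $\infty$ contain all parts of $\lambda$ and $\mu$. So they equal $(\lambda,1^k)$ and $(\mu,1^k)$ or arise from them by merging parts. Now let $\PPP$ be generic. By Lemma \ref{lem:generic}, $\varphi_\psi$ lies in $\Cov_C((\lambda,1^k),(\mu,1^k);\PPP)$. In particular it has a unique critical point over $y_2$. The component of $\varphi_\psi^{-1}(I)$ through this point is the seam of $\psi$. It bounds exactly one disc in $C$, and closing up this disc gives back $\psi$ with its real structure. Hence non-isomorphic real covers $\psi$ give different maps $\varphi_\psi$.
\end{proof}

\section{Counting covers in the tropical limit}

We now bound the number of solutions from above. We say that a configuration $\PPP=\{x_1,\dots,x_n\}\subset\CC^*$ \emph{approaches the tropical limit} if $x_i/x_{i+1}\to0$ for all $i$.

\begin{definition}
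A \emph{limit function} on $C$ is a meromorphic function with exactly $g$ distinct zeros and poles in total and with $3g-2$ branch points in $\CC^*$, one of which is $1$.
\end{definition}

By Riemann--Hurwitz, these $3g-2$ branch points are simple. Limit functions on varying curves form countably many Hurwitz spaces of dimension $3g-3$. Covers with fewer than $3g$ branch points form countably many families of dimension less than $3g-3$, up to M\"obius maps. Therefore a very general curve $C$ has the following properties.
\begin{enumerate}
\item[(V1)] Every non-constant map $C\to\CP^1$ has at least $3g$ branch points.
\item[(V2)] If $g\geq3$, then $C$ has no non-trivial automorphisms, and the maps from the Hurwitz spaces of limit functions to $\MMM_g$ are locally biholomorphic at all points over $[C]$.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Assume (V1) and fix $\lambda,\mu$. Consider a sequence of maps $\varphi\in\Cov_C(\lambda,\mu;\PPP)$ where $\PPP$ approaches the tropical limit. There are an index $j$ and a limit function $f$ such that, along a subsequence, the covers $\varphi/x_j$ converge to an admissible cover which has $f$ as a component. The functions $\varphi/x_j$ converge to $f$ outside a finite set. Their free branch points converge to the $3g-3$ branch points of $f$ other than $0,1,\infty$.
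\end{lemma}

\begin{proof}
Label the free branch points. A subsequence converges to an admissible cover $X\to Y$, see \cite{HM}. Here $Y$ is a stable rational curve marked by all $r+2$ branch points. The stable model of $X$ is $C$, so $C$ is a component of $X$. Let $f:C\to Y_0$ be the restriction of the cover to it. It is branched only over special points of the component $Y_0$, that is, over nodes and marked points. By (V1) there are at least $3g$ of them.

Each special point of $Y_0$ determines a non-empty set of markings, namely those lying at it or behind it. If we forget the free markings, $Y$ stabilizes to a chain of $n$ components with three special points each, the $j$-th of which carries $x_j$. So at most three of these sets contain a marking which is not free, and at most $3g-3$ contain only free markings. Both bounds must be attained. Thus $Y_0$ becomes the $j$-th component of the chain, for some $j$, and the free markings are distinct marked points on it. In the coordinate $x/x_j$ the other three special points are $0$, $\infty$ and the marked point $1$. Consequently $f$ has $3g-2$ simple branch points in $\CC^*$. By Riemann--Hurwitz it has $g$ zeros and poles. The convergence statements follow, after composing $f$ with an automorphism of $C$ and passing to a further subsequence if necessary.
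\end{proof}

\begin{proposition}\label{prop:upper}
Let $g\geq3$. There is a constant $c_g$ such that every curve $C$ of genus $g$ satisfies
\[
H^\CC_C(\lambda,\mu)\leq c_g\,d^{3g+1}H^\CC_g(\lambda,\mu).
\]
If $C$ is real and very general, and $\PPP\subset\RR^*$ is generic and close enough to the tropical limit, then
\[
H^\RR_C(\lambda,\mu;\PPP)\leq c_g\,d^{3g+1}N .
\]
Here $N$ is the maximal number of real covers of genus $g$ and type $(\lambda,\mu)$ with a given set of simple branch points, at most $3g-3$ of which are not real.
\end{proposition}

\begin{proof}
Assume first that $C$ is very general. We count the limit functions $f$ on $C$ of degree at most $d$. Write $\divi f=\sum m_ip_i$. There are at most $(2d)^g$ choices for $(m_i)$. By (V2), $(p_i)$ is an isolated point of a fibre of the map $(p_i)\mapsto[\sum m_ip_i]$ from $C^g$ to the Jacobian. This map has degree $g!\prod m_i^2\leq g!\,d^{2g}$, as one sees by pulling back the invariant volume form. The divisor determines $f$ up to $3g-2$ choices. Since $n\leq2d$, there are at most $c_gd^{3g+1}$ pairs $(j,f)$.

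Fix such a pair. Let $t^0\in\CC^{3g-3}$ list the branch points of $f$ other than $0,1,\infty$. Normalize $x_j=1$, so that $\PPP$ is determined by the ratios $s_i=x_i/x_{i+1}$. Let the $s_i$ vary in small punctured discs and let $t$ vary in a small ball around $t^0$. The covers of genus $g$ and type $(\lambda,\mu)$ simply branched at $\PPP$ and $t$ form an unramified covering of this base, of degree $H^\CC_g(\lambda,\mu)$. After a base change $s_i=u_i^M$ it is a disjoint union of sections. Each section extends over $u=0$ as a map to the space of admissible covers, since this space is finite over $\overline\MMM_{0,r+2}$. It therefore defines a holomorphic map $\rho(u,t)$ to $\overline\MMM_g$.

Consider a section whose admissible cover at $(0,t^0)$ has $f$ as its component of genus $g$, lying over the $j$-th component of the chain. Then $\rho(0,\cdot)$ is the moduli map of the Hurwitz space of $f$. By (V2) it is locally biholomorphic at $t^0$. Hence for small $u$ the equation $\rho(u,t)=[C]$ has at most one solution $t$ in a fixed neighbourhood of $t^0$. By Lemma \ref{lem:limit}, if $\PPP$ is close enough to the tropical limit, every element of $\Cov_C(\lambda,\mu;\PPP)$ is such a solution for some pair $(j,f)$ and some section. This proves the first inequality for very general $C$.

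If the solution is real, then $t$ is a conjugation invariant set. If the neighbourhood is small enough, the same holds for $t^0$ and for all configurations on the segment from $t$ to $t^0$. The real structure can be carried along this segment. So the cover at $(u,t^0)$ on the same section is real, which happens for at most $N$ sections. This proves the second inequality.

Finally let $C$ be arbitrary and $\PPP$ generic. Covers of type $(\lambda,\mu)$ with a Teichm\"uller marking of the source form a complex manifold of dimension $r$. Near each element of $\Cov_C(\lambda,\mu;\PPP)$, the source and the $n$ prescribed branch points define a holomorphic map to a manifold of the same dimension $3g-3+n$. The element is isolated in its fibre, so the map is open there. Thus the elements of $\Cov_C(\lambda,\mu;\PPP)$ deform to distinct solutions for all nearby $(C',\PPP')$. Taking $C'$ very general and $\PPP'$ generic gives $H^\CC_C(\lambda,\mu)\leq H^\CC_{C'}(\lambda,\mu)$.
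\end{proof}

\begin{theorem}\label{thm:asymptotics}
Let $C$ be a real curve of genus $g\geq3$ with $C(\RR)\neq\emptyset$, and fix $\lambda,\mu$ with $|\lambda|=|\mu|$. Then $h^\RR_C(m)\geq m^{-O(1)}R_m$ for large $m$, and
\[
\log h^\RR_C(m)\sim2m\log m\sim\log h^\CC_C(m).
\]
If $C$ is very general, then also $h^\RR_C(m)\leq m^{O(1)}R_m$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:lower} to $(\lambda,1^{m-k})$ and $(\mu,1^{m-k})$. Together with Proposition \ref{prop:genuszero}, Lemma \ref{lem:walks} and Proposition \ref{prop:upper}, it gives
\[
m^{-O(1)}R_m\leq h^\RR_C(m)\leq h^\CC_C(m)\leq m^{O(1)}H^\CC_g((\lambda,1^m),(\mu,1^m)).
\]
By Theorem \ref{thm:known}, the logarithms of both outer terms are asymptotic to $2m\log m$. If $C$ is very general, choose a generic real $\PPP$ close to the tropical limit. The number $N$ in Proposition \ref{prop:upper} is at most $m^{O(1)}R_m$ by Lemma \ref{lem:walks}.
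\end{proof}

We finish with genus two, where a limit function has only one zero and one pole.

\begin{theorem}\label{thm:genustwo}
There is $\ell_0>0$ with the following property. Let $C$ be a real curve of genus $2$ which satisfies (V1) and whose real part is a single hyperbolic geodesic of length less than $\ell_0$. Then, for all $\lambda,\mu$, we have $H^\RR_C(\lambda,\mu;\PPP)=0$ for all generic $\PPP\subset\RR^*$ close enough to the tropical limit. In particular, for each $d\geq6$ there are $2d-1$ points of $\RP^1$ such that no real map $C\to\CP^1$ of degree $d$ is branched over all of them.
\end{theorem}

\begin{proof}
Suppose that real solutions exist along a sequence of real configurations approaching the tropical limit. Lemma \ref{lem:limit} gives a real limit function $f$. Its zero $p$, its pole $q$ and its critical point over $1$ are unique, hence real. The function $u=\log|f|/\deg f$ is harmonic outside $p,q$ and has a critical point on $C(\RR)$. We show that this is impossible.

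By the collar lemma, $C$ contains an annulus $\{1/M<|z|<M\}$ in which $C(\RR)$ is the unit circle, and $M\to\infty$ as $\ell_0\to0$. Put
\[
u_0=\log|z-p|-\log|z-q| .
\]
Since $|p|=|q|=1$, we have $u_0=O(|p-q|\,|z|)$ near $0$ and $u_0=O(|p-q|/|z|)$ near $\infty$. Let $\chi$ be a cutoff function supported in the annulus which equals $1$ for $2/M\leq|z|\leq M/2$. On the two remaining end annuli, we take it to be a fixed function of the rescaled coordinates $Mz$ and $z/M$.

The function $v=u-\chi u_0$ is smooth on $C$, and $\Delta v$ is supported in the two end annuli. In the rescaled coordinates it is $O(|p-q|/M)$. Its integral over each end annulus is zero, because $u_0$ is harmonic at $0$ and $\infty$. The Poincar\'e inequality on these annuli gives
\[
\|dv\|_{L^2}^2=-\int_Cv\,\Delta v\leq O(|p-q|/M)\,\|dv\|_{L^2}.
\]
As $v$ is harmonic for $1/2<|z|<2$, it follows that $|dv|=O(|p-q|/M)$ on the unit circle, with an absolute constant. On the other hand, on that circle
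\[
|du_0|=\frac{|p-q|}{|z-p|\,|z-q|}\geq\frac{|p-q|}4 .
\]
So $du$ has no real zero when $M$ is large. The last claim follows by taking $\lambda=\mu=(1^d)$ and using Lemma \ref{lem:generic}.
\end{proof}

\begin{thebibliography}{DLLY}

\bibitem[An]{An} M.~Ancona. \emph{Random real branched coverings of the projective line}. arXiv:2001.04220.

\bibitem[Da]{Da} C.~Davis. \emph{Extrema of a polynomial}. Amer. Math. Monthly 64 (1957), 679--680.

\bibitem[Di]{Ding} Y.~Ding. \emph{On the lower bounds for real double Hurwitz numbers}. J. Algebraic Combin. 57 (2023). arXiv:2010.00899.

\bibitem[DLLY]{DLLY} Y.~Ding, K.~Li, H.~Liu and D.~Yan. \emph{The uniform asymptotics for real double Hurwitz numbers with triple ramification II: lower bounds and asymptotics}. arXiv:2602.04191.

\bibitem[ER]{ER} B.~El Hilany and J.~Rau. \emph{Signed counts of real simple rational functions}. arXiv:1712.05639.

\bibitem[GV]{GV} T.~Graber and R.~Vakil. \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}. Duke Math. J. 130 (2005), 1--37.

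\bibitem[GK]{GK} S.~Grushevsky and I.~Krichever. \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}. Surv. Differ. Geom. 14 (2009), 111--129.

\bibitem[GMR]{GMR} M.~Guay-Paquet, H.~Markwig and J.~Rau. \emph{The combinatorics of real double Hurwitz numbers with real positive branch points}. arXiv:1409.8095.

\bibitem[HM]{HM} J.~Harris and D.~Mumford. \emph{On the Kodaira dimension of the moduli space of curves}. Invent. Math. 67 (1982), 23--88.

\bibitem[Io]{Io} E.-N.~Ionel. \emph{Topological recursive relations in $H^{2g}(\MMM_{g,n})$}. Invent. Math. 148 (2002), 627--658.

\bibitem[IKS]{IKS} I.~Itenberg, V.~Kharlamov and E.~Shustin. \emph{Logarithmic equivalence of Welschinger and Gromov--Witten invariants}. Russian Math. Surveys 59 (2004), 1093--1116.

\bibitem[IZ]{IZ} I.~Itenberg and D.~Zvonkine. \emph{Hurwitz numbers for real polynomials}. Comment. Math. Helv. 93 (2018), 441--474.

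\bibitem[MR]{MR} H.~Markwig and J.~Rau. \emph{Tropical real Hurwitz numbers}. arXiv:1412.4235.

\bibitem[Na]{Nag} S.~Nag. \emph{The complex analytic theory of Teichm\"uller spaces}. Wiley, 1988.

\bibitem[Ra]{Rau} J.~Rau. \emph{Lower bounds and asymptotics of real double Hurwitz numbers}. Math. Ann. 375 (2019), 895--915.

\bibitem[Sc]{Sch} C.~Scheiderer. \emph{Sums of squares of regular functions on real algebraic varieties}. Trans. Amer. Math. Soc. 352 (2000), 1039--1069.

\bibitem[SV]{SV} B.~Shapiro and A.~Vainshtein. \emph{Counting real rational functions with all real critical values}. Mosc. Math. J. 3 (2003). arXiv:math/0209062.

\bibitem[We]{We} J.-Y.~Welschinger. \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}. Invent. Math. 162 (2005), 195--234.

\end{thebibliography}

\end{document}
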